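\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gk}{\mathfrak{k}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theor}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rema}[lem]{Remark}

\begin{document}

\title[A short construction of wild intervals]{A short construction of rank one Riesz groups with wild intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorems of Ortus, Pardo and Perera on simple Riesz groups of rank one. A single recursion, which adjoins one rational number at a time, embeds any simple ordered group of rank one not isomorphic to $\Q$ into a simple Riesz group $H$ of rank one. The same recursion produces unbounded intervals $D_q$, for $q=1,2,\dots,\infty$, such that $tD_q=H^+$ exactly when $t\geq q$. Every non-cyclic subgroup of $\Q$ occurs as $H$.
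\end{abstract}

\maketitle

\section*{Introduction}

The intervals of an ordered group record how its order behaves at infinity. This is why they appear in the description of projections in multiplier algebras of $C^*$-algebras with real rank zero (see \cite{K0Good}, \cite{Perera}). In a subgroup of $\Q$ with its usual order, the only unbounded interval is the whole positive cone. This note concerns the extent to which that can fail when the order is merely simple and Riesz.

Wehrung \cite{W} settled a problem of Goodearl by embedding every simple ordered abelian group into a simple Riesz group. He also obtained a torsion-free simple Riesz group $G$ with a proper interval $D$ such that $2D=G^+$, and asked for an example inside $\Q$ (\cite[Example 3.14 and Problem 3.15]{W}). Pardo \cite{P} supplied one, by way of an embedding theorem for a family of groups of rank one. Ortus, Pardo and Perera then proved two things. First, \emph{a simple ordered group of rank one that is not Riesz embeds into a simple Riesz group of rank one precisely when it is not isomorphic to $\Q$} (\cite[Theorem 1.4]{OPP}). Second, \emph{given pairwise coprime integers $q_i$, one simple Riesz group of rank one can contain both an interval that needs exactly $q_i$ copies to fill the cone, for each $i$, and an unbounded interval no multiple of which fills the cone}. This is their ``monster example'' (\cite[Theorem 6.1]{OPP}), which also prescribes the underlying group to a large extent.

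Their proof, the only one we know of, builds the two kinds of intervals in different families of monoids, each with its own arithmetic. It merges these through doubly infinite diagrams, and obtains the Riesz property from the embedding theorem of \cite{P}. We replace all of this, including the appeal to \cite{P}, by two elementary lemmas and one recursion.

The lemmas are in Section~1. Each adjoins to a cone a rational number that has large order modulo the group built so far. The first creates an interpolant, and the second creates an element $z$ of which $r$ copies, but no fewer, dominate a given element $u$. In Section~2 we apply them alternately and read off all the intervals from the resulting sequence $(z_n)$. Section~3 recovers the statements of \cite{OPP}, with no arithmetic hypotheses left in the monster example. Section~4 contains two complements.

Several ingredients are borrowed. Solving one problem at a time along a chain of order-embeddings is Wehrung's method \cite[Proposition 1.5 and Theorem 1.8]{W}, which he traces to Grillet and Dobbertin. His extensions are free ones, and do not preserve rank. Enlarging a cone inside $\Q$ without disturbing the old order, using that a numerical semigroup contains all large integers, goes back to \cite{P} and \cite[Section 4]{OPP}. Finally, the relations \eqref{relations} imposed on $(z_n)$ imitate the Euler class obstruction of Villadsen \cite{V}, which R\o rdam \cite{R} used to show that a matrix algebra over a non-stable $C^*$-algebra can be stable. In that picture $u$ is a trivial line bundle and $z_n$ is the tautological bundle over $\mathbb{CP}^{r_n-1}$. None of these results is used in our proofs.

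Our terminology follows \cite{POAG}. We write $\N=\{1,2,\dots\}$ and $\Z^+=\N\cup\{0\}$. A group has \emph{rank one} if it is isomorphic to a non-zero subgroup of $\Q$. A partially ordered abelian group $(G,G^+)$, with order $\leq_G$, is \emph{simple} if it is non-zero and directed and all non-zero elements of $G^+$ are order-units. It is a \emph{Riesz group} if, whenever $a_i\leq_G b_j$ for $i,j=1,2$, some $z\in G$ satisfies $a_i\leq_G z\leq_G b_j$ for $i,j=1,2$. This is equivalent to the Riesz decomposition property \cite[Proposition 2.1]{POAG}. An \emph{order-embedding} is an injective homomorphism that preserves and reflects positivity.

An \emph{interval} is a non-empty, upward directed, hereditary subset of $G^+$. It is \emph{countably generated} if it has a countable cofinal subset. The sum of intervals $X$ and $Y$ consists of the elements of $G^+$ lying below some $x+y$ with $x\in X$ and $y\in Y$. By directedness,
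\[
tX=\{x\in G^+\mid x\leq_G ty\text{ for some }y\in X\}\qquad(t\in\N).
\]
The symbols $\leq$ and $<$ without subscript always denote the usual order of $\R$. When $G^+\subseteq\Q^+$, the only state normalized at an order-unit $u$ is $x\mapsto x/u$. An interval is therefore \emph{unbounded}, in the sense that the state has infinite supremum on it, exactly when it is an unbounded set of real numbers.

\section{Two ways of enlarging a cone}

By a \emph{rational cone} we mean a non-zero submonoid $P$ of $\Q^+$. Its \emph{group} is $P-P$, and $x\leq_P y$ means $y-x\in P$. We begin with two standard facts.

\begin{lem}\label{basic}
\begin{enumerate}
\item Up to isomorphism, the simple ordered groups of rank one are the pairs $(P-P,P)$ with $P$ a rational cone.
\item If $P$ is a rational cone and $C\neq0$ is a finitely generated subgroup of $P-P$, there is $R>0$ such that $C\cap[R,\infty)\subseteq P$.
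\end{enumerate}
\end{lem}

\begin{proof}
(i) Any two positive rationals have a common positive multiple. Hence, if $a,b,p\in P$ and $p\neq 0$, then $a-b\leq_P a\leq_P np$ for some $n$, which gives simplicity. For the same reason, a strict cone in a subgroup of $\Q$ cannot contain numbers of both signs. So it lies in $\Q^+$ after a possible change of sign.

(ii) Write $C=\Z c$ with $c>0$, and take $m\in\N$ with $mc\in P$. By simplicity, there is $n\in\N$ such that $jc+nmc\in P$ for $0\leq j<m$. Adding multiples of $mc$, we see that $R=nmc$ works.
\end{proof}

For the rest of this section, fix a non-cyclic subgroup $L$ of $\Q$. It is dense in $\R$, and it will supply the new elements.

\begin{defi}
A rational cone $P$ with group $K$ is \emph{admissible} if the (non-zero) group $K\cap L$ is cyclic. A \emph{one-step extension} of $P$ is a rational cone $P'$ such that $P'\cap K=P$ and whose group is $K+\Z z$ for some $z\in L$.
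\end{defi}

One-step extensions of admissible cones are admissible, because $(K+\Z z)\cap L=(K\cap L)+\Z z$ is finitely generated.

\begin{lem}\label{interpolate}
Let $P$ be an admissible cone with group $K$, and let $a_1,a_2,b_1,b_2\in K$ satisfy $a_i\leq_P b_j$ for all $i,j$. Then there are a one-step extension $P'$ of $P$ and an element $z$ of its group such that $a_i\leq_{P'}z\leq_{P'}b_j$ for all $i,j$.
\end{lem}

\begin{proof}
If some $a_i$ equals some $b_j$, take this element as $z$ and $P'=P$. Otherwise $\min b_j-\max a_i=3\varepsilon$ with $\varepsilon>0$. Let $C$ be the group generated by $K\cap L$ and $a_1,a_2,b_1,b_2$, and take $R$ as in Lemma~\ref{basic}(ii). Since $L$ is dense, we can choose
\[
z\in L\cap[\max a_i+\varepsilon,\ \min b_j-\varepsilon]
\]
outside the finitely many discrete groups $\frac1k(K\cap L)$ with $1\leq k\leq R/\varepsilon$. Let $P'$ be the monoid generated by $P$ and the four numbers $z-a_i$, $b_j-z$. Each of these is at least $\varepsilon$, so $P'$ is a rational cone, and its group is $K+\Z z$.

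Let $x\in P'\cap K$. Since $(z-a_i)+(b_j-z)\in P$, we can write $x=p+w$, where $p\in P$ and $w$ is a sum of $k\geq0$ new generators, either all of the form $z-a_i$ or all of the form $b_j-z$. Then $w\in K$ and $w\in\pm kz+C$. It follows that $kz\in K\cap L$, and hence that $w\in C$. By the choice of $z$, either $k=0$ and $w=0$, or $k>R/\varepsilon$ and $w\geq k\varepsilon>R$. In both cases $w\in P$, so $x\in P$.
\end{proof}

The second lemma is responsible for the intervals. The element $h$ in its statement only serves to make the recursion exhaust $L$.

\begin{lem}\label{wild}
Let $P$ be an admissible cone with group $K$, and let $0\neq u\in P$, $r\in\N$ and $h\in L$. Then there are a one-step extension $P'$ of $P$ whose group contains $h$, and an element $z\in P'$, such that:
\begin{enumerate}
\item $z\geq u$ and $u\leq_{P'}rz$.
\item If $x\in K$ and $x+tz\in P'$ for some integer $0\leq t<r$, then $x\in P$.
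\end{enumerate}
\end{lem}

\begin{proof}
Put $C=(K\cap L)+\Z u$, and take $R$ as in Lemma~\ref{basic}(ii). As $L$ is not cyclic, it has a cyclic subgroup $\Z e$ that contains $h$ and contains $K\cap L$ with index at least $r$. Choose $z\in e+(K\cap L)$ with $z\geq u+R$. Then $h\in K+\Z z$, and $z$ has order at least $r$ modulo $K$. Set
\[
P'=P+\Z^+z+\Z^+(rz-u).
\]
This is a rational cone with group $K+\Z z$, and (i) holds.

For (ii), write $x+tz=p+az+b(rz-u)$ with $p\in P$ and $a,b\in\Z^+$. With $k=a+br-t$, this reads
\[
x=p+k(z-u)+(k-b)u.
\]
Thus $kz\in K$. Since $k>-r$ and $z$ has order at least $r$ modulo $K$, we get $k\geq0$. In fact $k\geq b$, because $k\geq br-(r-1)\geq b$ when $b\geq1$. Moreover $kz\in K\cap L$, so $k(z-u)$ is an element of $C$ which is either zero or at least $R$. All three summands in the display therefore lie in $P$, proving (ii). The case $t=0$ shows that $P'\cap K=P$.
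\end{proof}

\section{The wild cone}

We now alternate the two lemmas. Throughout this section, $G^+$ is a rational cone with group $G$, and $L$ is a non-cyclic subgroup of $\Q$ such that $G\cap L$ is cyclic. We put $H=G+L$ and fix a non-zero element $u$ of $G^+$.

\begin{prop}\label{recursion}
Let $(r_n)$ be any sequence in $\N$. There is a rational cone $H^+$ with group $H$ such that $(H,H^+)$ is a simple Riesz group and $H^+\cap G=G^+$, together with elements $z_n\in H^+$ such that, for all $n$,
\begin{equation}\label{relations}
z_n\geq u,\qquad u\leq_H r_nz_n,\qquad u\not\leq_H\sum_{k=1}^n(r_k-1)z_k.
\end{equation}
\end{prop}

\begin{proof}
Enumerate $L=\{h_1,h_2,\dots\}$, and list the quadruples of elements of $H$ so that each occurs infinitely often. Start from the admissible cone $P_0=G^+$. Given $P_{n-1}$, apply Lemma~\ref{wild} to $u$, $r_n$ and $h_n$, obtaining $P_n'$ and $z_n$. If the $n$th quadruple satisfies the hypotheses of Lemma~\ref{interpolate} for $P_n'$, let $P_n$ be the extension given by that lemma. Otherwise let $P_n=P_n'$. Denote the group of $P_n$ by $K_n$.

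The union $H^+=\bigcup_nP_n$ is a rational cone with group $\bigcup_nK_n=H$, so it gives a simple order on $H$. Since every step is a one-step extension, $H^+$ meets the group of each cone of the chain in exactly that cone. In particular $H^+\cap G=G^+$. A quadruple with $a_i\leq_Hb_j$ for all $i,j$ satisfies the hypotheses of Lemma~\ref{interpolate} from some stage on. It is listed again after that stage, and then acquires an interpolant. Hence $(H,H^+)$ is a Riesz group.

The first two relations in \eqref{relations} come from Lemma~\ref{wild}(i). Part (ii) of that lemma gives
\begin{equation}\label{peel}
x+tz_n\in H^+\ \Longrightarrow\ x\in H^+\qquad(x\in K_{n-1},\ 0\leq t<r_n).
\end{equation}
If $-u+\sum_{k=1}^n(r_k-1)z_k$ were in $H^+$, we could use \eqref{peel} to delete the terms of the sum one by one, starting with the last. This would leave $-u\in H^+$, which is false.
\end{proof}

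With $H^+$ and $(z_n)$ as above, write $z_F=\sum_{k\in F}z_k$ for finite $F\subseteq\N$. Each set $I\subseteq\N$ determines a countably generated interval
\[
D(I)=\{x\in H^+\mid x\leq_H z_F\text{ for some finite }F\subseteq I\}.
\]
Note that $D(I\cup J)=D(I)+D(J)$ when $I$ and $J$ are disjoint.

\begin{lem}\label{threshold}
If $I$ is infinite, then $D(I)$ is unbounded and, for $t\in\N$,
\[
tD(I)=H^+\iff t\geq\liminf_{k\in I}r_k.
\]
\end{lem}

\begin{proof}
Unboundedness follows from $z_k\geq u$. The inequality on the right says that the set $E=\{k\in I\mid r_k\leq t\}$ is infinite.

If $E$ is infinite, then $tD(I)$ contains every positive multiple of $u$, since $u\leq_H tz_k$ for each $k\in E$. As $u$ is an order-unit, $tD(I)=H^+$.

If $E$ is finite, we claim that $u+tz_E\notin tD(I)$. Otherwise $u+tz_E\leq_H tz_F$ for some finite $F$ with $E\subseteq F\subseteq I$. Then, for $n$ large,
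\[
u\leq_H tz_{F\setminus E}\leq_H\sum_{k=1}^n(r_k-1)z_k,
\]
contrary to \eqref{relations}.
\end{proof}

\begin{theor}\label{main}
Let $G^+$ be a rational cone with group $G$, and let $L$ be a non-cyclic subgroup of $\Q$ such that $G\cap L$ is cyclic. Then $H=G+L$ has a cone $H^+\subseteq\Q^+$ with the following properties:
\begin{enumerate}
\item $(H,H^+)$ is a simple Riesz group, and the inclusion of $G$ in $H$ is an order-embedding.
\item There are unbounded, countably generated intervals
\[
D_1\supseteq D_2\supseteq\dots\supseteq D_\infty
\]
in $H^+$, each a summand of those before it, such that $tD_q=H^+$ if and only if $t\geq q$, for all $t\in\N$ and $q\in\N\cup\{\infty\}$.
\end{enumerate}
\end{theor}

\begin{proof}
Apply Proposition~\ref{recursion} to a sequence $(r_n)$ in which every positive integer occurs infinitely often. This gives (i). Form a set $I_\infty$ by picking, for each $r\geq2$, one index $k$ with $r_k=r$. For $q\in\N$, put $I_q=I_\infty\cup\{k\mid r_k\geq q\}$. These sets decrease, and $\liminf_{k\in I_q}r_k=q$ for every $q\in\N\cup\{\infty\}$. By Lemma~\ref{threshold}, the intervals $D_q=D(I_q)$ satisfy (ii).
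\end{proof}

\section{Embeddings and the monster example}

It remains to choose $G$ and $L$. A \emph{generalized integer} is a formal product $\gn=\prod_pp^{\gn(p)}$ over the primes, with exponents in $\Z^+\cup\{\infty\}$. It determines the group $\Z_\gn$ of fractions with denominator dividing $\gn$. This group is non-cyclic exactly when $\gn$ is \emph{infinite}, that is, not an ordinary integer. If $\gn$ and $\gm$ are coprime, then $\Z_\gn\cap\Z_\gm=\Z$ and $\Z_\gn+\Z_\gm=\Z_{\gn\gm}$.

We first recover \cite[Theorems 1.2 and 1.4]{OPP}.

\begin{theor}\label{embedding}
Let $(G,G^+)$ be a simple ordered group of rank one.
\begin{enumerate}
\item If $G\cong\Z_\gn$ and $\gm$ is infinite and coprime with $\gn$, then $G$ order-embeds into a simple Riesz group with underlying group $\Z_{\gn\gm}$.
\item If $G$ is not a Riesz group, then it order-embeds into a simple Riesz group of rank one if and only if $G\not\cong\Q$.
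\end{enumerate}
\end{theor}

\begin{proof}
(i) We may assume that $G=\Z_\gn$ and $G^+\subseteq\Q^+$. Apply Theorem~\ref{main} with $L=\Z_\gm$.

(ii) Suppose that $G\not\cong\Q$. We may assume that $1\in G\subsetneq\Q$ and $G^+\subseteq\Q^+$. The reciprocals of the prime powers generate $\Q$, so $p^{-k}\notin G$ for some prime $p$ and some $k\in\N$. For $L=\Z[1/p]$ we then have $G\cap L\subseteq p^{-k}\Z$, and Theorem~\ref{main} applies.

For the converse we repeat the observation of Bergman used in \cite{OPP}. An injective homomorphism from $\Q$ into a group of rank one is surjective. So, if $G\cong\Q$, an order-embedding of $G$ into a Riesz group of rank one is an order-isomorphism, which would make $G$ a Riesz group.
\end{proof}

\begin{theor}\label{monster}
Let $\gk$ be any infinite generalized integer. Then $H=\Z_\gk$ has a simple Riesz order with unbounded, countably generated intervals $D_q$ $(q\in\N)$ and $D_\infty$ such that:
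\begin{enumerate}
\item $qD_q=H^+$, while $tD_q\neq H^+$ for $t<q$.
\item $nD_\infty\neq H^+$ for every $n\in\N$.
\item The sequence $(D_q)$ is descending, both for inclusion and for the algebraic order of the monoid of intervals.
\end{enumerate}
\end{theor}

\begin{proof}
Apply Theorem~\ref{main} with $G^+=\Z^+$ and $L=\Z_\gk$.
\end{proof}

This contains \cite[Theorem 6.1]{OPP}. The data there are a sequence $(q_i)$, a strictly increasing sequence $(b_j)$ and a generalized integer $\gm$, subject to coprimality conditions. The conclusion asks for intervals $D_{q_i}$ and $D_\infty$ as in (i) and (ii), in a simple Riesz group isomorphic to $\Z_\gk$, where $\gk=\bigl(\prod_iq_i^\infty\bigr)\gn\gm$ for some divisor $\gn$ of $\prod_jb_j$. Taking $\gn=\prod_jb_j$ makes $\gk$ infinite, so Theorem~\ref{monster} applies. Theorems 3.4 and 5.2 of \cite{OPP}, which ask for only one of the two kinds of intervals, follow in the same way. The intervals $D_{q_1\cdots q_i}$ form a descending sequence with the properties stated in \cite[Theorem 3.7]{OPP}.

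\section{Final comments}

The construction gives a little more than was needed above.

\begin{rema}
At the end of \cite[Section 3]{OPP}, the intersection of a descending sequence of wild intervals is proposed as a candidate for $D_\infty$, but it is left open whether that intersection is an interval, or even unbounded. For the sequence constructed in Theorem~\ref{main} it is both, because
\[
\bigcap_{q\in\N}D_q=D_\infty.
\]
Indeed, let $x$ belong to every $D_q$. Choose $n\geq1$ with $x\in K_n$, and $q>\max\{r_1,\dots,r_n\}$. Then $z_F-x\in H^+$ for some finite $F\subseteq I_q$. Since $r_k\geq2$ for all $k\in I_q$, we can use \eqref{peel} to delete from $F$ the indices larger than $n$, starting with the largest. The remaining indices lie in $I_\infty$, so $x\in D_\infty$.
\end{rema}

\begin{rema}
Theorem~\ref{monster} covers every group of rank one on which such intervals can exist. To see this, let $P\subseteq\Z^+$ be a simple Riesz cone on $\Z$, with least non-zero element $a$. Each $x\in P$ satisfies $x\leq_Pna$ for some $n$. By Riesz decomposition, $x$ is a sum of elements of $P$ below $a$, and hence a multiple of $a$. Thus $P=\Z^+$, whose only unbounded interval is $P$ itself.
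\end{rema}

Our cones are the outcome of a recursion and have no closed description. Whether groups of this kind occur as $K_0$ of simple $C^*$-algebras with real rank zero and stable rank one, as asked in \cite[Problem 7.1]{OPP}, is not addressed here.

\end{document}
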